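\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\Omega}
\newcommand{\bu}{\mathbf u}
\newcommand{\bj}{\mathbf j}
\newcommand{\bg}{\mathbf g}
\newcommand{\n}{\vec n}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
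\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title[Phase-separated steady compressible flows]
{Phase-separated weak solutions of the stationary Cahn--Hilliard--Navier--Stokes equations with large forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady flows of a compressible binary mixture with Flory--Huggins free energy in a bounded three-dimensional domain. This system admits solutions of constant composition, and the known large-data existence theorems do not show that it has any others. For external forces of arbitrary size and adiabatic exponent $\gamma>3$, we construct steady flows in which two phases are separated by a thin interface. In a ball the result covers every composition in the miscibility gap. In an arbitrary smooth simply connected domain it covers the compositions near the ends of the gap. As the interface thickness tends to zero, the interfaces converge with multiplicity one to a smooth surface of constant mean curvature. This surface obeys the Young--Laplace law and is impermeable to the limiting flow.

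The forced problem is not variational. We show that its solutions nevertheless avoid an interval of free energy levels, and we identify the fixed point index below this interval with an Euler characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The steady motion of a compressible binary mixture in a bounded smooth domain $\om\subset\R^3$ is modeled by
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\div(\rho\bu)=0,\\
&\div(\rho\bu\otimes\bu)+\na P=\div(\mathbb S_{ns}+\mathbb S_c)+\rho\bg_1+\bg_2,\\
&\div(\rho\bu c)=\Delta\mu,\\
&\rho\mu=\rho\,\partial_cf(\rho,c)-\Delta c .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $\bu$, the concentration difference $c$ and the chemical potential $\mu$. The forces $\bg_1,\bg_2$ are given, $P=\rho^2\partial_\rho f$, and
\[
\mathbb S_{ns}=\lambda_1(\na\bu+\na\bu^T)+\lambda_2\div\bu\,\I,\qquad
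\mathbb S_c=-\na c\otimes\na c+\tfrac12|\na c|^2\I,
\]
with $\lambda_1>0$ and $2\lambda_1+3\lambda_2\ge0$. Following Liang, Liu, Shuai and Wang \cite{LLSW}, we take the singular free energy
\begin{equation}\label{free}
f=\rho^{\gamma-1}+H\ln\rho+\frac{\theta_0}2\big((1+c)\ln(1+c)+(1-c)\ln(1-c)\big)-\frac{\theta_c}2c^2 ,
\end{equation}
with constants $H>0$ and $0<\theta_0<\theta_c$. We prescribe
\begin{equation}\label{bc}
\int_\om\rho=m_1>0,\qquad\int_\om\rho c=m_2,\qquad
\bu=0,\quad\partial_{\n}c=\partial_{\n}\mu=0\ \text{ on }\partial\om .
\end{equation}

The model is the variant of the Lowengrub--Truskinovsky system \cite{LT} proposed by Abels and Feireisl \cite{AF}, who constructed weak solutions of the evolution problem. For the stationary problem with regular potentials, Liang and Wang obtained weak solutions for $\gamma>2$ in \cite{LW} and for $\gamma>4/3$ in \cite{LW2}. The potential \eqref{free} is treated in \cite{LLSW} for $\gamma>5/3$, and for $\gamma>3/2$ when $\bg_1$ is a gradient. These works build on the theory of a single fluid; see \cite{Lions,NS,PW}.

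These results leave open whether a steady \emph{two-phase} flow exists. Indeed, let $(\rho,\bu)$ solve the single-fluid problem with pressure $(\gamma-1)\rho^\gamma+H\rho$, and put $\bar c=m_2/m_1$. Then
\[
c\equiv\bar c,\qquad\mu\equiv\theta_0\operatorname{artanh}\bar c-\theta_c\bar c
\]
completes $(\rho,\bu)$ to a solution of \eqref{sys}--\eqref{bc}. This homogeneous mixture satisfies all the conclusions of \cite[Theorem 1.1]{LLSW}, and it has no interface.

Phase-separated states are well understood for a fluid at rest, where they are critical points of the free energy. Minimizers and local minimizers were studied by Modica \cite{M2} and by Kohn and Sternberg \cite{KS}. Small droplets were counted by topological methods in \cite{BNOP,CNOOP}. See also \cite{CHNPS} for a one-dimensional compressible model. A non-potential force destroys the variational structure, and the steady energy balance gives no control of the area of the interface. The purpose of this paper is to construct phase-separated flows for arbitrary forces.

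We work in the regime of thin interfaces,
\begin{equation}\label{scal}
(H,\theta_0,\theta_c)=\eps^{-2}(1,\alpha_0,\alpha_c),\qquad0<\alpha_0<\alpha_c ,
\end{equation}
with all other data fixed. The ideal mixture $H=\theta_0$ corresponds to $\alpha_0=1$. Up to an additive constant in $f$,
\[
f=\rho^{\gamma-1}+\eps^{-2}(\ln\rho+F(c)),\qquad P=(\gamma-1)\rho^\gamma+\eps^{-2}\rho,\qquad F'(c)=\alpha_0\operatorname{artanh}c-\alpha_cc .
\]
The even function $F$ has two nondegenerate minima $\pm b$ with $0<b<1$, and we normalize $F(\pm b)=0$. For $\bar c$ in the miscibility gap $(-b,b)$, set
\begin{equation}\label{defs}
\rho_0=\frac{m_1}{|\om|},\qquad\omega=\frac{b+\bar c}{2b}|\om|,\qquad
W=\rho_0(1-e^{-F}),\qquad\sigma=\int_{-b}^b\sqrt{2W(s)}\,ds .
\end{equation}
Thus $\omega$ is the volume that the phase $c=b$ should occupy. For $E\subset\om$ we write $c_E=b(2\cdot\one_E-1)$, and $\Per(E)$ for the perimeter of $E$ in $\om$. We call $E$ an \emph{equilibrium set} if its interface $\Sigma=\overline{\partial E\cap\om}$ is a smooth embedded surface of constant mean curvature that meets $\partial\om$ orthogonally along $\partial\Sigma$.

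\begin{definition}[Weak solution]\label{def}
A quadruple
\[
0\le\rho\in L^{2\gamma}(\om),\qquad\bu\in H^1_0(\om;\R^3),\qquad\mu\in H^1(\om),\qquad c\in W^{2,2\gamma}(\om),
\]
with $\max|c|<1$, is a weak solution of \eqref{sys}--\eqref{bc} if the following hold.
\begin{enumerate}
\item The zero extension of $(\rho,\bu)$ is a renormalized solution of $\eqref{sys}_1$ in $\R^3$.
\item Equation $\eqref{sys}_2$ holds in $\mathcal D'(\om)$, and $\int(\rho c\bu-\na\mu)\cdot\na\phi=0$ for all $\phi\in H^1(\om)$. Equation $\eqref{sys}_4$ holds a.e., and $\partial_{\n}c=0$.
\item The mass constraints hold, and $\int(\mathbb S_{ns}:\na\bu+|\na\mu|^2)\le\int(\rho\bg_1+\bg_2)\cdot\bu$.
\end{enumerate}
\end{definition}

We consider two geometric situations. In both, $\chi$ denotes the Euler characteristic.
\begin{itemize}
\item[(A)] Some component $M$ of $\partial\om$ is not a torus, so that $\chi(M)\ne0$. Moreover $\min\{\omega,|\om|-\omega\}\le\omega_0$, where $\omega_0>0$ depends only on $\om$, $F$ and $m_1$.
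\item[(B)] There are a closed smooth manifold $M$ (possibly a point) with $\chi(M)\ne0$, and a smooth function $\Phi$ on $M\times\overline\om$ with $\na_x\Phi\ne0$ on $\{\Phi=0\}$. The sets $E_z=\{\Phi(z,\cdot)>0\}$, $z\in M$, are distinct equilibrium sets of volume $\omega$ with a common perimeter $A$, and:
\begin{itemize}
\item[(B1)] every other set of volume $\omega$ that is sufficiently close to this family in $L^1$ has perimeter larger than $A$;
\item[(B2)] every equilibrium set of volume $\omega$ whose interface is sufficiently close in $C^2$ to that of some $E_z$ has perimeter $A$.
\end{itemize}
\end{itemize}

\begin{theorem}\label{main}
Let $\gamma>3$, $\bg_1,\bg_2\in L^\infty(\om;\R^3)$ and $|\bar c|<b$. Assume \eqref{scal} and either \textup{(A)} or \textup{(B)}. Then for every sufficiently small $\eps>0$ the problem \eqref{sys}--\eqref{bc} has a weak solution $(\rho^\eps,\bu^\eps,\mu^\eps,c^\eps)$ with $|c^\eps|\le b+C\eps$ and the following property.

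Every sequence $\eps\to0$ has a subsequence for which there is an equilibrium set $E$ of volume $\omega$, with interface $\Sigma$ and mean curvature $\kappa$, such that:
\begin{enumerate}
\item[(i)] $c^\eps\to c_E$ and $\rho^\eps\to\rho_0$ in $L^2(\om)$, and
\[
\Big(\frac\eps2|\na c^\eps|^2+\frac{W(c^\eps)}\eps\Big)dx\rightharpoonup\sigma\cH^2|_\Sigma\quad\text{as measures on }\overline\om;
\]
\item[(ii)] $\eps\mu^\eps\to\sigma\kappa/(2b\rho_0)$ uniformly, and $\eps(P(\rho^\eps)-\eps^{-2}\rho_0)\to\sigma\kappa\one_E+\mathrm{const}$ in $\mathcal D'(\om\setminus\Sigma)$;
\item[(iii)] $\bu^\eps\rightharpoonup\bu$ in $H^1_0(\om)$, where $\div\bu=0$, the normal component of $\bu$ vanishes on $\Sigma$, and for some pressure $p$
\[
\rho_0\div(\bu\otimes\bu)-\lambda_1\Delta\bu+\na p=\rho_0\bg_1+\bg_2\quad\text{in }\om\setminus\Sigma .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The topological condition in (A) holds in every simply connected domain, because all its boundary components are spheres.

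Condition (B) holds in a ball for every $\bar c\in(-b,b)$, with $M=S^2$. Indeed, the sets of least perimeter with given volume are exactly those cut off by an orthogonal spherical cap or an equatorial disc \cite{BS}. By \cite{Ni}, these are also the only equilibrium interfaces of disc type.

Condition (B) also holds, with $M$ a point, whenever there is an equilibrium set of volume $\omega$ with positive second variation under the volume constraint. Here (B1) is proved in \cite{JP}, and (B2) follows from the inverse function theorem. An example is a flat cross-section of a cylindrical part of $\om$.
\end{remark}

\begin{remark}
No relation between the forces and the viscosities is assumed, so the Reynolds number is arbitrary. The limit flow is nonzero whenever $\rho_0\bg_1+\bg_2$ is not a gradient in $\om\setminus\Sigma$. The surface tension is $\sigma/\eps$. It is determined by $W$ rather than by $\rho_0F$, because the density drops inside the interface. I know of no earlier construction of phase-separated solutions of \eqref{sys} for large non-potential forces.
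\end{remark}

\begin{remark}
The condition $\gamma>3$ is stronger than those of \cite{LW2,LLSW}. It is used to control the density on every ball of radius $\eps$. The theorem does not cover all compositions in all domains. It also does not assert the continuity of the limiting tangential stress across $\Sigma$.
\end{remark}

{\bf Outline of the proof and key ideas.}
We switch the flow on by a homotopy and follow only those solutions whose free energy lies below a fixed level. The main task is to show that no solution reaches this level.

The momentum equation forces the density close to a local equilibrium. More precisely, $\rho=q\,e^{\ell c-F(c)}$, where $\ell=O(\eps)$ is a constant and $q-\rho_0$ is the sum of a term of order $\eps^2$ in $L^2$ and a term of order $\eps$ in $H^1$. The equation for $c$ then becomes a perturbed Allen--Cahn equation with potential $W$.

Next we show that the energy of such solutions converges to an integral varifold of constant mean curvature, up to the boundary. Results of this kind are due to Hutchinson and Tonegawa \cite{HT}, Tonegawa \cite{To}, and R\"oger and Sch\"atzle \cite{RS}, and we use their general strategy together with Allard's constancy argument \cite{Al2}. Their theorems do not cover our perturbation or the boundary, so we give a proof. Regularity theory for varifolds then produces an interval of levels that contains no solution.

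Finally, when the flow is switched off, the fixed point index below that interval is the Euler characteristic of a sublevel set. We compare this set with $M$ by maps in both directions, as in \cite{BNOP,CNOOP}. A lower bound for its topology would not suffice here, and we prove a homotopy equivalence.

Section 2 introduces the sublevel set and the approximate system. Section 3 contains the uniform estimates and the limit $\eps\to0$. In Section 4 we solve the approximate system and remove the regularization. Theorem \ref{main} is proved in Section 5. Three lemmas that do not involve the flow are proved in the Appendix.

\textbf{Notation:} We write $\int$ for $\int_\om$, $\|\cdot\|_p$ for the norm of $L^p(\om)$, and $(v)_D$ for the mean of $v$ over $D$. A vector field $\psi$ is \emph{tangential} if $\psi\cdot\n=0$ on $\partial\om$. We put $\bg=\rho\bg_1+\bg_2$ and
\[
e=\frac\eps2|\na c|^2+\frac{W(c)}\eps,\qquad\cE(c)=\int e,\qquad\T=e\,\I-\eps\na c\otimes\na c .
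\]
Unless stated otherwise, $C$ and $k$ are positive constants independent of $\eps$ and of the parameters $\delta,t$ introduced below.

\section{Regularization and Approximate System}

\subsection{The geometric setting}
In case (B) put $L=1$. In case (A) we may assume $\omega\le\omega_0$, by the symmetry $c\mapsto-c$. We then put $L=(3\omega/2\pi)^{1/3}$ and $A=2\pi$. For $z\in M$, we let $E_z$ be the intersection of $\om$ with the ball centered at $z$ for which $|E_z|=\omega$. In both cases, set
\[
\cU=\Big\{c\in L^1(\om):\ \min_{z\in M}\|c-c_{E_z}\|_1<r_0L^3\Big\}.
\]

A \emph{critical pair} $(E,V)$ consists of a set $E\subset\om$ of finite perimeter and an integral $2$-varifold $V$ in $\overline\om$. We require that $\|V\|\ge|D\one_E|$ and that, for some $\kappa\in\R$,
\begin{equation}\label{crit}
\int_{\overline\om}\div_V\psi\,d\|V\|=\kappa\int_E\div\psi\qquad\text{for all tangential }\psi\in C^1(\overline\om;\R^3).
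\end{equation}

\begin{lemma}\label{geom}
Let $r_0$ be small, and in case \textup{(A)} let $L$ be small. Then there is $k_0>0$ with
\begin{equation}\label{both}
\int(c-\bar c)_+\ge k_0,\qquad\int(c-\bar c)_-\ge k_0\qquad\text{for }c\in\overline\cU .
\end{equation}
There is a continuous map $\beta:\overline\cU\to M$ such that $z\mapsto\beta(c_{E_z})$ is homotopic to the identity.

Moreover, there is $\eta_2>0$ with the following property. Let $0<\eta_1<\eta_2$ and $A_i=(A+\eta_i)L^2$. In case \textup{(A)}, let $L$ be small depending on $\eta_1$. Then:
\begin{enumerate}
\item[(a)] $\Per(E_z)<A_1$ for all $z$, while $\Per(E)>A_2$ if $|E|=\omega$ and $c_E\in\partial\cU$.
\item[(b)] Let $(E,V)$ be a critical pair with $|E|=\omega$, $c_E\in\overline\cU$ and $\|V\|(\overline\om)\le A_2$. Then $E$ is an equilibrium set, $\|V\|=\cH^2|_\Sigma$, and $\Per(E)<A_1$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix.

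\subsection{The reduced free energy}
Fix $b_1\in(b,1)$ and put $\cC=\{c\in C^1(\overline\om):|c|\le b_1\}$, with the $C^1$ topology. Let
\[
U(\rho)=\rho^\gamma+\eps^{-2}\big(\rho\ln(\rho/\rho_0)-\rho+\rho_0\big),\qquad h=U' .
\]
Then $h$ maps $(0,\infty)$ increasingly onto $\R$, and $\rho h'=P'$. Let $\Pi$ be the Legendre transform of $U$, so that $\Pi'=h^{-1}$.

For $c\in\cC\cap\overline\cU$ and $y\in L^\infty(\om)$, consider the strictly concave function
\begin{equation}\label{dual}
(\bar w,\bar\mu)\longmapsto m_1\bar w+m_2\bar\mu-\int\Pi\big(\bar w+\bar\mu c-\eps^{-2}F(c)+y\big)\qquad\text{on }\R^2 .
\end{equation}
The function $\Pi$ is bounded below and superlinear at $+\infty$. By \eqref{both}, the function \eqref{dual} therefore tends to $-\infty$ at infinity. Its maximizer is the unique pair for which
\begin{equation}\label{rho}
\rho=h^{-1}\big(\bar w+\bar\mu c-\eps^{-2}F(c)+y\big)
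\end{equation}
satisfies the two mass constraints. For fixed $\eps$ and bounded $\|y\|_\infty$, the maximizers are uniformly bounded and, again by \eqref{both}, the Hessian is uniformly negative definite. Hence the maximizer is a Lipschitz function of $(c,y)\in L^2\times L^2$.

Let $G(c)$ be the maximum of \eqref{dual} for $y=0$, and define
\[
J(c)=\eps\Big(\frac12\int|\na c|^2+G(c)\Big).
\]
The $L^2$ gradient of $G$ is $\rho(\eps^{-2}F'(c)-\bar\mu)$. It is Lipschitz in $L^2$ on $\cC\cap\overline\cU$, with some constant $K=K(\eps)>0$.

By duality, $G(c)$ is the minimum of $\int(U(\rho)+\eps^{-2}\rho F(c))$ under the mass constraints. Put $\rho_c=\rho_0e^{-F(c)}=\rho_0-W(c)$ and $D(\rho)=\rho\ln(\rho/\rho_c)-\rho+\rho_c\ge0$. Then
\begin{equation}\label{J}
J(c)=\cE(c)+\min_\rho\int\big(\eps\rho^\gamma+\eps^{-1}D(\rho)\big),
\end{equation}
where $\rho$ is subject to the same constraints.

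\begin{lemma}\label{pen}
Let $d=\int(c-\bar c)$ and $v=\int(c-\bar c)^2$. Consider $c\in\cC\cap\overline\cU$ for which $J(c)$ or $\cE(c)+d^2/\eps$ is bounded by a fixed constant. Then, uniformly as $\eps\to0$,
\[
C^{-1}\frac{d^2}{\eps v}-o(1)\le J(c)-\cE(c)\le C\frac{d^2}{\eps v}+o(1),
\]
where $C$ depends only on $\rho_0$, $F$ and $b_1$.
\end{lemma}

\begin{proof}
Since $\int W(c)=O(\eps)$, the constraints take the form
\[
\int(\rho-\rho_c)=O(\eps),\qquad\int(\rho-\rho_c)(c-\bar c)=-\rho_0d+O(\eps).
\]
Also $(\sqrt\rho-\sqrt{\rho_c})^2\le D(\rho)\le(\rho-\rho_c)^2/\rho_c$, and $v$ is bounded below by \eqref{both}.

If $J(c)$ is bounded, the minimizer satisfies $\|\rho-\rho_c\|_1=O(\sqrt\eps)$. The Cauchy--Schwarz inequality then gives
\[
(\rho_0d+O(\eps))^2\le(4\rho_0v+o(1))\int D(\rho).
\]
This proves the lower bound and shows that $d=O(\sqrt\eps)$.

If $d=O(\sqrt\eps)$, the constraints are met by a positive density $\rho=\rho_c+s_1+s_2(c-\bar c)$ with constants $s_1=O(\eps)$ and $s_2=-\rho_0d/v+O(\eps)$. This proves the upper bound and shows that $J(c)$ is bounded.
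\end{proof}

We recall Modica's compactness theorem \cite{M2}. If $\eps\to0$, $|c^\eps|\le b_1$ and $\cE(c^\eps)\le C$, then along a subsequence
\begin{equation}\label{MM}
c^\eps\to c_E\ \text{ in }L^1,\qquad e\,dx\rightharpoonup\nu\ \text{ on }\overline\om,\qquad\nu\ge\sigma|D\one_E| .
\end{equation}
If $c^\eps\in\cC\cap\overline\cU$ and $J(c^\eps)\le C$, Lemma \ref{pen} also gives $|E|=\omega$. By Lemma \ref{geom}(a), for small $\eps$ we therefore have
\begin{equation}\label{barrier}
J>\sigma A_2\quad\text{on }\cC\cap\partial\cU .
\end{equation}
Define the relatively open subsets of $\cC$
\[
N=\{c\in\cC\cap\cU:J(c)<\sigma A_2\},\qquad N_1=\{c\in N:J(c)<\sigma A_1\}.
\]

\begin{lemma}\label{top}
One can choose $\eta_1$, and then $\omega_0$ in case \textup{(A)}, so that the following holds for small $\eps$. There is a continuous map $i:M\to N$ such that $\beta\circ i$ is homotopic to the identity, and the inclusion $N_1\to N$ is homotopic to $i\circ\beta|_{N_1}$.
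\end{lemma}

The proof is in the Appendix. The numbers $\eta_1,\eta_2,\omega_0$ are fixed from now on. They do not depend on the forces or on the viscosities.

\subsection{The approximate system}
For $\delta\in(0,1]$ and $t\in[0,1]$, we seek $\bu\in H_0^1$, $w,\mu\in W^{1,4}$ and $c\in\cC$ with
\begin{equation}\label{app}
\left\{\begin{aligned}
&h(\rho)=w+\mu c-\eps^{-2}F(c),\qquad\int\rho=m_1,\qquad\int\rho c=m_2,\\
&\delta\Delta w=t\div(\rho\bu),\qquad\Delta\mu=t\div(\rho c\bu),\qquad\bj=t\rho\bu-\delta\na w,\\
&\div(\bj\otimes\bu)+\rho\na w+\rho c\na\mu=\div\mathbb S_{ns}+t\bg,\\
&\int\Big(\na c\cdot\na(\phi-c)+\rho(\eps^{-2}F'(c)-\mu)(\phi-c)\Big)\ge0\quad\text{for all }\phi\in H^1,\ |\phi|\le b_1 .
\end{aligned}\right.
\end{equation}
The equations in the second line are understood weakly, with test functions in $H^1(\om)$. In particular $\div\bj=0$, and $\div(\bj\otimes\bu)$ stands for $(\bj\cdot\na)\bu$.

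The last line is an obstacle problem with bounded data. Its solution belongs to $W^{2,p}$ for all $p<\infty$, and
\begin{equation}\label{obst}
\Delta c=\rho(\eps^{-2}F'(c)-\mu)\one_{\{|c|<b_1\}},\qquad\partial_{\n}c=0 .
\end{equation}
Now $\na P=\rho\na h(\rho)$, and $\na c=0$ a.e. on $\{|c|=b_1\}$. Hence the momentum equation can be written as
\begin{equation}\label{mom}
\div(\bj\otimes\bu)+\na P+\Delta c\,\na c=\div\mathbb S_{ns}+t\bg,
\end{equation}
where $\Delta c\,\na c=\rho(\eps^{-2}F'(c)-\mu)\na c=-\div\mathbb S_c$.

\section{Estimates for the Approximate System \eqref{app}}

\subsection{Uniform estimates}
Write $\mu=\eps^{-2}\ell+\tilde\mu$ with $\ell\in\R$ and $\int\tilde\mu=0$. Taking $\phi=\pm b_1$ in \eqref{app} and using $\int\rho(b_1\mp c)=m_1(b_1\mp\bar c)>0$, we get
\begin{equation}\label{ell}
|\ell|\le C(1+\eps^2\|\tilde\mu\|_\infty).
\end{equation}

For $t=0$ the functions $w$ and $\mu$ are constant and $\bu=0$. Since $\eps^2h(\rho)-\ln\rho$ is increasing, the oscillation of $\ln\rho$ is then at most that of $\ell c-F(c)$. So $\rho\le C$ and $\eps^2|\Delta c|\le C$. Elliptic estimates on balls of radius $\eps$ give
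\begin{equation}\label{static}
\eps\|\na c\|_\infty\le C_1\qquad\text{if }t=0 .
\end{equation}
Fix $K_0>\max\{C_1,\sqrt{2\rho_0}\}$. We call a solution of \eqref{app} \emph{admissible} if
\begin{equation}\label{adm}
c\in\cC\cap\overline\cU,\qquad J(c)\le\sigma A_2,\qquad\eps\|\na c\|_\infty\le K_0 .
\end{equation}
Throughout this section $\eps$ is small. Define $p_0>3$ by $1/p_0=1/(2\gamma)+1/6$.

\begin{lemma}\label{bounds}
Every admissible solution satisfies
\begin{equation}\label{unif}
\|\rho\|_{2\gamma}+\|\bu\|_{H^1}+\|\bj\|_{p_0}+\|\na\mu\|_{p_0}+\|\tilde\mu\|_\infty+|\ell|\le C,
\end{equation}
and $\delta\|\na w\|_2^2+\delta\|\na w\|_{p_0}\le C$.
\end{lemma}

\begin{proof}
For $t>0$, testing $\eqref{app}_3$ with $\bu$ and $\eqref{app}_2$ with $w$ and $\mu$ gives
\begin{equation}\label{energy}
\int\mathbb S_{ns}:\na\bu+t^{-1}\int\big(\delta|\na w|^2+|\na\mu|^2\big)=t\int\bg\cdot\bu .
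\end{equation}
Put $X=1+\|\rho\|_{2\gamma}$. Then $\|\bu\|_{H^1}+\delta^{1/2}\|\na w\|_2\le CX$, and this is trivially true for $t=0$. The $L^p$ theory of the Neumann problem gives
\[
\delta\|\na w\|_{p_0}+\|\bj\|_{p_0}+\|\na\mu\|_{p_0}\le C\|\rho\bu\|_{p_0}\le CX^2 .
\]
In particular $\|\bj\otimes\bu\|_2\le CX^3$.

We test \eqref{mom} with the Bogovskii operator, which is bounded from the mean-free functions in $L^p$ to $W_0^{1,p}$ for every $1<p<\infty$ (see \cite{NS}). Treating the contribution of $\mathbb S_c$ separately, we obtain by duality
\[
P=(P)_\om+P_1+P_2,\qquad\|P_1\|_{2\gamma}\le C\|\mathbb S_c\|_\infty\le C\eps^{-2},\qquad\|P_2\|_2\le CX^3 .
\]
Since $\rho\le2\rho_0$ on at least half of $\om$, we have $(P)_\om\le C(\eps^{-2}+X^3)$. Thus
\[
\eps^{-2}\rho+(\gamma-1)\rho^\gamma\le\big(C\eps^{-2}+|P_1|\big)+\big(CX^3+|P_2|\big).
\]
At each point one of the two brackets is at least half of the sum. Hence
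\[
\rho\le C(1+\eps^2|P_1|)+C(X^3+|P_2|)^{1/\gamma},
\]
and so $X\le C(1+X^{3/\gamma})$. As $\gamma>3$, we conclude that $X\le C$. The bound on $\tilde\mu$ follows from $p_0>3$, and that on $\ell$ from \eqref{ell}.
\end{proof}

The rest of this section uses only \eqref{adm}, \eqref{unif}, \eqref{mom}, the mass constraints and the last line of \eqref{app}. It therefore applies as well to weak solutions of \eqref{sys} that satisfy \eqref{adm} and \eqref{unif} with $\bj=\rho\bu$.

\begin{lemma}\label{decomp}
Let $a=\exp(\ell c-F(c))$ and $q=\rho/a$. Then $q=q_1+q_2$, where, with $\bar q=(q_2)_\om$,
\begin{equation}\label{q}
\|q_1\|_2\le C\eps^2,\qquad\|\na q_2\|_2\le C\eps,\qquad\|q_2-\bar q\|_\infty\le C\eps^{1/2} .
\end{equation}
Moreover $k\le\bar q\le C$ and $|\bar q-\rho_0|\le C(\eps+|\ell|)$.
\end{lemma}

\begin{proof}
We have $k\le a\le C$ and $|\na a|\le C/\eps$. Since $a\na q=\na\rho+\rho(F'(c)-\ell)\na c$, equation \eqref{mom} becomes
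\[
\eps^{-2}a\na q=\div Z+\rho\tilde\mu\na c+t\bg,\qquad Z=\mathbb S_{ns}-\bj\otimes\bu-(\gamma-1)\rho^\gamma\I .
\]
The function $Q=1+\rho+|Z|$ is bounded in $L^2$. Dividing by $a$, we obtain
\[
\na q=\eps^2\div(Z/a)+Y_0,\qquad|Y_0|\le C\eps Q .
\]

Take a maximal $\eps/2$-separated set $\{x_i\}\subset\overline\om$ and put $D_i=\om\cap B_\eps(x_i)$. These sets have bounded overlap, and each is star-shaped with respect to a ball of radius $k\eps$. So the Ne\v cas inequality $\|q-(q)_{D_i}\|_{L^2(D_i)}\le C\|\na q\|_{H^{-1}(D_i)}$ holds with a uniform constant. Together with the Poincar\'e inequality in $H^1_0(D_i)$, it yields
\[
\|q-(q)_{D_i}\|_{L^2(D_i)}\le C\eps^2\|Q\|_{L^2(D_i)} .
\]
Let $\{\zeta_i\}$ be a subordinate partition of unity with $|\na\zeta_i|\le C/\eps$, and set $q_2=\sum\zeta_i(q)_{D_i}$. Then
\[
q_1=\sum\zeta_i\big(q-(q)_{D_i}\big),\qquad\na q_2=\sum\na\zeta_i\big((q)_{D_i}-q\big),
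\]
which gives the first two bounds. By the Sobolev inequality, $\|q_2-\bar q\|_6\le C\eps$. Therefore
\[
|(q)_{D_i}-\bar q|\le C\eps^{-3/2}\|q_1\|_2+C\eps^{-1/2}\|q_2-\bar q\|_6\le C\eps^{1/2},
\]
and the third bound follows. Finally, $m_1=\int qa=\bar q\int e^{\ell c}+O(\eps)$, because $\int F(c)\le C\eps$.
\end{proof}

We write $\nu^\eps=e\,dx$, regarded as a measure on $\R^3$ carried by $\om$.

\begin{lemma}\label{AC}
Admissible solutions have the following properties.
\begin{enumerate}
\item[(a)] $|\ell|\le C\eps$ and $|c|\le b+C\eps$. Moreover $\|\rho-\rho_c\|_2+|J(c)-\cE(c)|\to0$ uniformly as $\eps\to0$, and $\|\rho-\rho_c\|_2\le C\eps$.
\item[(b)] For every tangential Lipschitz field $\psi$,
\begin{equation}\label{stress}
\int\T:\na\psi=\int\pi\div\psi-\int Y\cdot\psi,
\end{equation}
where, for every ball $B$,
\[
\pi=\eps^{-1}q_2e^{-F(c)}(e^{\ell c}-1)+O(\eps^{1/2})e,\qquad
\int_{B\cap\om}|Y|\le C(\eps\nu^\eps(B))^{1/2}+C\eps|B|^{1/2}.
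\]
\item[(c)] The functions $y\mapsto c(x+\eps y)$, $x\in\overline\om$, are uniformly bounded in $C^{1,\alpha}$ for some $\alpha>0$. As $\eps\to0$, every limit solves $\Delta v=W'(v)$, either in $\R^3$ or in a half-space with the Neumann condition. Moreover $\eps^2|\na c|^2\le2W(c)+o(1)$ uniformly.
\item[(d)] Let $0<\tau\le b/2$ and $\eps\le r\le1$. Let $\zeta$ be supported in a ball $B_r$, with $|\zeta|+r|\na\zeta|\le C_\zeta$. Then
\[
\int_{\{|c|>b-\tau\}}\zeta^2e\le C\tau\int_{\{|c|\le b-\tau\}}\zeta^2e+CC_\zeta^2\big(\eps r\,\nu^\eps(B_r)\big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Step 1.} By \eqref{obst}, $\eps\Delta c\,\na c=-\eps^{-1}q\na a-\eps\rho\tilde\mu\na c$. Since $\div\T=\eps^{-1}\na W(c)-\eps\Delta c\,\na c$, we obtain $\div\T=\na\pi+Y$ with
\[
\pi=\frac{W+q_2(a-1)}\eps,\qquad Y=\frac{(1-a)\na q_2+q_1\na a}\eps+\eps\rho\tilde\mu\na c .
\]
This gives \eqref{stress}, because $\partial_{\n}c=0$. Using $a-1=-W/\rho_0+e^{-F}(e^{\ell c}-1)$ and \eqref{q}, we find
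\begin{equation}\label{piY}
\begin{gathered}
\pi=\Big(1-\frac{q_2}{\rho_0}\Big)\frac W\eps+\frac{q_2e^{-F}(e^{\ell c}-1)}\eps,\\
\int_{B\cap\om}|Y|\le C(\eps\nu^\eps(B))^{1/2}+C|\ell||B|^{1/2}.
\end{gathered}
\end{equation}

Suppose that $|\ell|/\eps\to\infty$ along a sequence with $\eps\to0$. By \eqref{MM} we may assume $c\to c_E$ with $|E|=\omega$. Choose $\psi\in C_0^\infty(\om;\R^3)$ with $\int_E\div\psi=1$. Then \eqref{stress} and \eqref{piY} give
\[
\int q_2e^{-F(c)}\,\frac{e^{\ell c}-1}\ell\,\div\psi=O(\eps/|\ell|)\longrightarrow0 .
\]
But the left side equals $2\bar q\,\ell^{-1}\sinh(\ell b)+o(1)\ge2b\bar q+o(1)$, a contradiction. Hence $|\ell|\le C\eps$ and
\begin{equation}\label{q2}
\|q_2-\rho_0\|_{H^1}\le C\eps,\qquad\|q_2-\rho_0\|_\infty\le C\eps^{1/2}.
\end{equation}
This proves (b) and the bound $\|\rho-\rho_c\|_2\le C\eps$. The mass constraints now give $\int(c-\bar c)=O(\eps)$, so $J(c)-\cE(c)\to0$ by Lemma \ref{pen}.

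We have $|\eps^2\mu|\le C\eps$, so $F'(c)>\eps^2\mu$ wherever $c>b+C'\eps$, for a suitable $C'$. Taking $\phi=\min\{c,b+C'\eps\}$ in \eqref{app} shows that $(c-b-C'\eps)_+$ is constant. It vanishes by \eqref{both}. The lower bound on $c$ is analogous. This proves (a). In particular the obstacle is not touched, and
\begin{equation}\label{ceq}
\eps^2\Delta c=\rho\,(F'(c)-\eps^2\mu).
\end{equation}

{\it Step 2.} In the variable $y$, on balls of fixed radius, $q_1$ is $O(\eps^{1/2})$ in $L^2$. It is also $O(\eps^{-3/(2\gamma)})$ in $L^{2\gamma}$, and hence in $L^6$. So its $L^3$ norm is $O(\eps^{1/4-3/(4\gamma)})$. Since $\gamma>3$, interpolation shows that it tends to zero in $L^p$ for some $p>3$.

By \eqref{q2} and \eqref{ceq}, the rescaled functions are locally bounded in $W^{2,p}$ up to the boundary. Their limits solve $\Delta v=\rho_0e^{-F(v)}F'(v)=W'(v)$ with $|v|\le b$. A solution in a half-space extends to $\R^3$ by even reflection. Modica proved that a bounded entire solution, for a potential $W\ge0$, satisfies
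\begin{equation}\label{modica}
|\na v|^2\le2W(v),\qquad R\mapsto R^{-2}\int_{B_R}\big(\tfrac12|\na v|^2+W(v)\big)\ \text{ is nondecreasing};
\end{equation}
see \cite{M1,M3}. The first assertion and compactness complete the proof of (c).

{\it Step 3.} Let $\vartheta(s)=s\mp b$ for $\pm s\ge b-\tau$, and let $\vartheta$ be linear on $[-b+\tau,b-\tau]$. Then $\vartheta F'\ge0$ and $|\vartheta|\le C\sqrt W$. On $\{|s|>b-\tau\}$ we have $\vartheta'=1$ and $\vartheta F'\ge kW$, and elsewhere $|\vartheta'|\le C\tau$.

Test \eqref{ceq} with $\eps^{-1}\vartheta(c)\zeta^2$, and use $k-C|q_1|\le\rho\le C(1+|q_1|)$. We obtain the inequality in (d) with the remainder
\[
CC_\zeta^2\int_{B_r\cap\om}\Big(\frac{|q_1|W}\eps+(1+|q_1|)\sqrt W+\frac\eps r|\na c|\Big).
\]
By the Cauchy--Schwarz inequality and \eqref{q}, the integral is at most $C(\eps\nu^\eps(B_r))^{1/2}(\eps+r^{3/2}+r^{1/2})$. This proves (d).
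\end{proof}

\subsection{$\eps$-limit for the solutions}

\begin{proposition}\label{limit}
Every sequence of admissible solutions with $\eps\to0$ has a subsequence along which
\[
c\to c_E\ \text{ in }L^1,\qquad\nu^\eps\rightharpoonup\sigma\|V\|,\qquad2b\rho_0\,\ell/\eps\to\sigma\kappa,
\]
where $(E,V)$ is a critical pair with constant $\kappa$ and $|E|=\omega$. Moreover, the sets $\{|c|\le b/2\}$ accumulate only on the support of $V$.
\end{proposition}

We first describe the blow-ups that will be used. Let $v_n$ be $C^1$ functions on a ball, with parameters $\eps_n\to0$ and locally bounded energy. Define $e_n$ and $\T_n$ as before. We call the sequence \emph{almost stationary} if the following hold locally in the ball.
\begin{itemize}
\item[(S1)] The functions $v_n(x+\eps_n\,\cdot)$ are bounded in $C^{1,\alpha}$. Uniformly, $|v_n|\le b+o(1)$ and $\eps_n^2|\na v_n|^2\le2W(v_n)+o(1)$.
\item[(S2)] $\div\T_n=\div R_n+Y_n$ with $R_n,Y_n\to0$ in $L^1$.
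\item[(S3)] For $0<\tau\le b/2$ and compactly supported Lipschitz $\zeta$,
\[
\int_{\{|v_n|>b-\tau\}}\zeta^2e_n\le C\tau\int_{\{|v_n|\le b-\tau\}}\zeta^2e_n+o(1).
\]
\end{itemize}

Let $\xi_n=\eps_n|\na v_n|^2/2-W(v_n)/\eps_n$ be the discrepancy. By (S1), $\xi_n\le o(1)e_n$ on $\{|v_n|\le b-\tau\}$. Together with (S3), this gives $(\xi_n)_+\to0$ in $L^1_{loc}$. Note that $\eps_n|\na v_n|^2=e_n+\xi_n$. So along a subsequence
\begin{equation}\label{gen}
e_n\,dy\rightharpoonup\nu,\qquad\T_n\,dy\rightharpoonup S\nu,\qquad0\le S\le\I,\qquad\operatorname{tr}S\ge2,
\end{equation}
and $\div(S\nu)=0$ by (S2). Testing with radial fields shows that $r^{-2}\nu(B_r(y))$ is nondecreasing in $r$. By (S3), every point of $\operatorname{supp}\nu$ is a limit of points at which $|v_n|\le b/2$, along a subsequence.

\begin{lemma}\label{flat}
Suppose that an almost stationary sequence in $B_3$ has the limit $\nu=\theta\cH^2|_{\{y_3=0\}}$ with a constant $\theta>0$. Then $S$ is the projection onto this plane, and $\theta/\sigma$ is an integer. If the functions $v_n$ are even in $y_3$, this integer is even.
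\end{lemma}

The proof is in the Appendix. We also use Preiss's theorem \cite{Pr}: if $\lim_{r\to0}r^{-2}\nu(B_r(y))$ exists in $(0,\infty)$ for $\nu$-a.e. $y$, then $\nu$ is $2$-rectifiable. In that case $\nu$ has an approximate tangent plane at $\nu$-a.e. point.

\begin{proof}[Proof of Proposition \ref{limit}]
Denote the sequence by $c_n$, its parameters by $\eps_n$ and its energy measures by $\nu_n$.

{\it Step 1.} Let $x_n\in\overline\om$, $r_n\to0$ and $\eps_n/r_n\to0$, and suppose that $\nu_n(B_{r_n}(x_n))\le Cr_n^2$. Put $v_n(y)=c_n(x_n+r_ny)$, with parameter $\eps_n/r_n$. If $\operatorname{dist}(x_n,\partial\om)\le2r_n$, we first pass to Fermi coordinates at the nearest boundary point and extend $c_n$ evenly across the boundary. This extension is $C^{1,\alpha}$, because $\partial_{\n}c_n=0$.

We claim that $v_n$ is almost stationary in $B_1$. Properties (S1) and (S3) follow from Lemma \ref{AC}(a), (c), (d). For (S2), part (b) gives
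\[
r_n^{-2}\int_{B_{r_n}(x_n)\cap\om}|\pi|+r_n^{-1}\int_{B_{r_n}(x_n)\cap\om}|Y|\le C(\eps_n^{1/2}+r_n)\longrightarrow0 .
\]
The change of coordinates adds terms of size $O(r_n)e_n$. The sum of a test field and its mirror image is tangential, so \eqref{stress} applies across the plane of reflection. This proves the claim.

The reflection at most doubles the energy in a ball centered at $x_n$, up to a factor $1+o(1)$.

{\it Step 2.} We show that there are $\theta_*,r_*>0$ such that, for large $n$,
\begin{equation}\label{lower}
\nu_n(B_r(x))\ge\theta_*r^2\qquad\text{whenever }|c_n(x)|\le b/2\text{ and }\eps_n\le r\le r_* .
\end{equation}
By the gradient bound in \eqref{adm}, we can fix $\theta_*<\pi\sigma/2$ such that $\nu_n(B_{\eps_n}(x))\ge3\theta_*\eps_n^2$ at all such points $x$. Here and in the next paragraph $\pi$ denotes the number.

Suppose that \eqref{lower} fails for every $r_*$. Let $r_n\ge\eps_n$ be the smallest radius for which $\nu_n(B_{r_n}(x_n))=\theta_*r_n^2$ at some point with $|c_n(x_n)|\le b/2$. Then $r_n\to0$ along a subsequence. The ratio $r_n/\eps_n$ has no bounded subsequence. Otherwise Lemma \ref{AC}(c) and the monotonicity in \eqref{modica} would give $\theta_*\ge3\theta_*/2$.

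So Step 1 applies and gives a limit $\nu$ with $\nu(B_1)\le2\theta_*$. By the minimality of $r_n$, we have $0\in\operatorname{supp}\nu$, and $\nu$ has positive density at every point of its support. By monotonicity and Preiss's theorem, $\nu$ has an approximate tangent plane at a.e. point. At such a point a diagonal sequence of blow-ups is almost stationary. Lemma \ref{flat} then shows that the density $\lim_{r\to0}\nu(B_r)/(\pi r^2)$ is at least $\sigma$ there. The density is upper semicontinuous, so it is at least $\sigma$ at the origin. Monotonicity gives $\nu(B_1)\ge\pi\sigma>2\theta_*$, a contradiction.

{\it Step 3.} Pass to a subsequence that satisfies \eqref{MM} and $2b\rho_0\ell/\eps\to\sigma\kappa$. Lemma \ref{AC}(c), (d) give \eqref{gen} on $\overline\om$. They also show that $\operatorname{supp}\nu$ consists of limits of points at which $|c_n|\le b/2$. The first term of $\pi$ in Lemma \ref{AC}(b) tends to $\sigma\kappa c_E/(2b)$ in $L^1$. So for tangential $\psi$,
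\begin{equation}\label{var}
\int_{\overline\om}S:\na\psi\,d\nu=\sigma\kappa\int_E\div\psi,\qquad
\Big|\sigma\kappa\int_E\div\psi\Big|\le|\kappa|\int_{\overline\om}|\psi|\,d\nu .
\end{equation}

Let $y$ be Cartesian coordinates centered at an interior point, or Fermi coordinates centered at a boundary point. For small $r$, the radial fields $\zeta(|y|/r)\sum y_i\partial_{y_i}$ are tangential. Inserting them in \eqref{var} shows that
\begin{equation}\label{mono}
r\longmapsto e^{Cr}r^{-2}\nu(\{|y|<r\})\quad\text{is nondecreasing for small }r .
\end{equation}
Thus $\nu$ has a finite density everywhere. By \eqref{lower} the density is positive on $\operatorname{supp}\nu$, so $\nu$ is rectifiable.

At $\nu$-a.e. point we blow up as in Step 1, letting $r_n\to0$ slowly, and apply Lemma \ref{flat}. At a boundary point the tangent plane is that of $\partial\om$; the reflected functions are even and carry twice the density. In all cases the density of $\nu$ is an integer multiple of $\sigma$, and $S$ is the projection onto the tangent plane. Hence $\nu=\sigma\|V\|$ with $V$ integral, and \eqref{var} is \eqref{crit}. The last assertion of the proposition follows from \eqref{lower}.
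\end{proof}

\begin{proposition}\label{gap}
There is $\eps_0>0$, independent of $\delta$ and $t$, such that for $\eps<\eps_0$ every admissible solution satisfies
\[
c\in N_1,\qquad\eps\|\na c\|_\infty<K_0,\qquad\max|c|\le(b+b_1)/2 .
\]
\end{proposition}

\begin{proof}
The last two bounds follow from Lemma \ref{AC}(a), (c), because $W<\rho_0$. By \eqref{barrier}, $c\in\cU$. Suppose that $J(c)\ge\sigma A_1$ along a sequence with $\eps\to0$. Then Proposition \ref{limit} and Lemma \ref{AC}(a) give a critical pair whose mass lies in $[A_1,A_2]$. This contradicts Lemma \ref{geom}(b).
\end{proof}

\section{Solutions of the Approximate System \eqref{app}}

In this section $\eps$ is fixed and small. We use the fixed point index for compact maps on absolute neighborhood retracts, such as open subsets of convex sets in Banach spaces; see \cite{GD}. It has the homotopy, excision and contraction properties. For a compact map of such a space into itself, it equals the Lefschetz number.

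\subsection{Existence of solutions}

\begin{theorem}\label{exist}
For $t=1$ and every $\delta\in(0,1]$, the system \eqref{app} has an admissible solution.
\end{theorem}

\begin{proof}
{\it Step 1.} Let $C_*$ be the space of continuous functions on $\overline\om$ with mean zero. In the convex set $L^4(\om;\R^3)\times C_*\times C_*\times\cC$, consider the open subset
\[
\mathcal O=\Big\{(\hat\bu,\hat w,\hat\mu,\hat c):\ \|\hat\bu\|_4+\|\hat w\|_\infty+\|\hat\mu\|_\infty<R,\ \ \hat c\in N,\ \ \eps\|\na\hat c\|_\infty<K_0\Big\}.
\]
For a point of $\overline{\mathcal O}$, define $\bar w,\bar\mu,\rho$ by \eqref{rho}, with $c=\hat c$ and $y=\hat w+\hat\mu\hat c$. Let $\tilde w,\tilde\mu$ be the mean-free weak solutions of the Neumann problems
\[
\delta\Delta\tilde w=t\div(\rho\hat\bu),\qquad\Delta\tilde\mu=t\div(\rho\hat c\hat\bu),
\]
and put $\bj=t\rho\hat\bu-\delta\na\tilde w$. Let $\bu\in H_0^1$ solve
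\[
\div\mathbb S_{ns}(\bu)=\div(\bj\otimes\hat\bu)+\rho\na\tilde w+\rho\hat c\na\tilde\mu-t\bg .
\]
Finally, let $c$ minimize
\begin{equation}\label{prox}
\int\Big(\frac12|\na c|^2+\frac K2(c-\hat c)^2+\rho\big(\eps^{-2}F'(\hat c)-\bar\mu-\hat\mu\big)(c-\hat c)\Big)
\end{equation}
over $c\in H^1$ with $|c|\le b_1$. Set $\mathbb A_t(\hat\bu,\hat w,\hat\mu,\hat c)=(\bu,\tilde w,\tilde\mu,c)$.

The density $\rho$ is bounded on $\overline{\mathcal O}$. So the image is bounded in $H^1\times W^{1,4}\times W^{1,4}\times W^{2,4}$, and $\mathbb A_t$ is a continuous compact homotopy. Its fixed points give admissible solutions of \eqref{app}, with $w=\bar w+\tilde w$ and $\mu=\bar\mu+\tilde\mu$. By Lemma \ref{bounds} and Proposition \ref{gap}, none of them lies on $\partial\mathcal O$ if $R=R(\delta)$ is large.

The map $\mathbb A_0$ takes values in $\{0\}\times\{0\}\times\{0\}\times\cC$. Let $\cT\hat c$ be the last component of $\mathbb A_0(0,0,0,\hat c)$; this is defined for all $\hat c\in\cC\cap\overline\cU$. The homotopy and contraction properties, together with excision based on \eqref{static}, give
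\begin{equation}\label{index}
\operatorname{ind}(\mathbb A_1,\mathcal O)=\operatorname{ind}(\mathbb A_0,\mathcal O)=\operatorname{ind}(\cT,N).
\end{equation}

{\it Step 2.} For $\hat c\in N$ and $0\le s\le1$, put $c_s=\hat c+s(\cT\hat c-\hat c)$. The functional \eqref{prox} is strongly convex, and the gradient of $G$ is $K$-Lipschitz. So, as long as the segment stays in $\overline\cU$,
\begin{equation}\label{descent}
J(c_s)\le J(\hat c)-\tfrac12\eps sK\|\cT\hat c-\hat c\|_2^2 .
\end{equation}
By \eqref{barrier} the segment never meets $\partial\cU$. Hence $\cT$ maps $N$ into $N$ and is homotopic to the identity in $N$.

We claim that, for some $\vartheta_0>0$,
\[
J(\cT\hat c)\le J(\hat c)-\vartheta_0\qquad\text{whenever }\hat c\in N\text{ and }J(\cT\hat c)\ge\sigma A_1 .
\]
Otherwise \eqref{descent} gives a sequence with $\|\cT\hat c_n-\hat c_n\|_2\to0$. The set $\cT(N)$ is relatively compact in $C^1$, and $\cT$ is continuous from the $L^2$ topology to the $C^1$ topology. We obtain a fixed point with $\sigma A_1\le J\le\sigma A_2$. It is admissible by \eqref{static}, and this contradicts Proposition \ref{gap}.

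It follows that $\cT(N)$ has compact closure in $N$, and that $\cT^n(N)\subset N_1$ for some $n$. By Lemma \ref{top},
\[
\mathrm{id}_N\simeq\cT^n\simeq i\circ\beta\circ\cT^n\simeq i\circ\beta,\qquad\beta\circ i\simeq\mathrm{id}_M .
\]
So $N$ is homotopy equivalent to $M$, and the Lefschetz number of $\cT$ is $\chi(M)\ne0$. By \eqref{index}, $\mathbb A_1$ has a fixed point.
\end{proof}

\subsection{$\delta$-limit for the solutions}

\begin{theorem}\label{weak}
The problem \eqref{sys}--\eqref{bc} has a weak solution that satisfies \eqref{adm} and \eqref{unif} with $\bj=\rho\bu$.
\end{theorem}

\begin{proof}
Let $(\rho_\delta,\bu_\delta,w_\delta,\mu_\delta,c_\delta)$ be given by Theorem \ref{exist}. By Lemma \ref{bounds} and \eqref{ceq}, along a sequence $\delta\to0$,
\begin{gather*}
\rho_\delta\rightharpoonup\rho\ \text{ in }L^{2\gamma},\qquad\bu_\delta\rightharpoonup\bu\ \text{ in }H^1_0,\qquad\delta\na w_\delta\to0\ \text{ in }L^2,\\
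\mu_\delta\rightharpoonup\mu\ \text{ in }W^{1,p_0},\qquad c_\delta\rightharpoonup c\ \text{ in }W^{2,2\gamma}.
\end{gather*}
In particular $c_\delta\to c$ in $C^1$ and $\mu_\delta\to\mu$ uniformly. Proposition \ref{gap} gives $\max|c|<b_1$. We can pass to the limit in \eqref{adm}, in the constraints and in every term of the equations except $P(\rho_\delta)$. The energy inequality follows from \eqref{energy}. Since $\rho\in L^2$, the DiPerna--Lions lemma shows that $(\rho,\bu)$ is renormalized and that $\int\rho\div\bu=0$; see \cite{NS}.

It remains to prove that $\rho_\delta\to\rho$ strongly. We follow Lions \cite{Lions}. The function $y_\delta=\mu_\delta c_\delta-\eps^{-2}F(c_\delta)$ is bounded in $H^1$, and $P'(\rho_\delta)\na\ln\rho_\delta=\na w_\delta+\na y_\delta$. Since $P'\ge\eps^{-2}$, testing the equation for $w_\delta$ with $\ln\rho_\delta$ gives
\begin{equation}\label{sign}
\int\rho_\delta\div\bu_\delta=-\delta\int\frac{\na w_\delta\cdot(\na w_\delta+\na y_\delta)}{P'(\rho_\delta)}\le\frac{\delta\eps^2}4\|\na y_\delta\|_2^2\longrightarrow0 .
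\end{equation}

Let $\psi_\delta=\na\Delta^{-1}(\one_\om(\rho_\delta-\rho))$. These fields are curl-free, bounded in $W^{1,2\gamma}(\om)$, and tend to zero uniformly. Test \eqref{mom} with $\zeta\psi_\delta$, where $\zeta\in C_0^\infty(\om)$. The terms $(\bj_\delta\cdot\na)\bu_\delta$, $\Delta c_\delta\na c_\delta$ and $\rho_\delta\bg_1+\bg_2$ are bounded in $L^1$, so their contributions vanish. Using
\[
\div\mathbb S_{ns}=(2\lambda_1+\lambda_2)\na\div\bu-\lambda_1\operatorname{curl}\operatorname{curl}\bu,
\]
we obtain
\[
\int\zeta\big(P(\rho_\delta)-(2\lambda_1+\lambda_2)\div\bu_\delta\big)(\rho_\delta-\rho)\longrightarrow0 .
\]
The integrand without $\zeta$ is bounded in $L^{3/2}$, so the same holds with $\zeta=1$. By \eqref{sign} and $\int\rho\div\bu=0$,
\[
\limsup\eps^{-2}\|\rho_\delta-\rho\|_2^2\le\limsup\int\big(P(\rho_\delta)-P(\rho)\big)(\rho_\delta-\rho)\le0 .\qedhere
\]
\end{proof}

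\section{Proof of Theorem \ref{main}}

Take the solutions given by Theorem \ref{weak}. As noted before Lemma \ref{decomp}, the results of Section 3 apply to them. Lemma \ref{AC}(a) gives $|c^\eps|\le b+C\eps$ and $\rho^\eps\to\rho_0$ in $L^2$. By Proposition \ref{limit} and Lemma \ref{geom}(b), along a subsequence $c^\eps\to c_E$ for an equilibrium set $E$ of volume $\omega$, and $\nu^\eps\rightharpoonup\sigma\cH^2|_\Sigma$. This proves (i).

The limit of $\eps\mu^\eps=\ell/\eps+\eps\tilde\mu$ is given by Proposition \ref{limit}. Multiplying \eqref{mom} by $\eps$ and using \eqref{var}, we get
\[
\na\Big(\eps(P-\eps^{-2}\rho_0)+\frac{W(c^\eps)}\eps\Big)=\div\T+o(1)\longrightarrow\sigma\kappa\na\one_E\quad\text{in }\mathcal D'(\om).
\]
The function in brackets equals $(\rho^\eps-\rho_{c^\eps})/\eps+\eps(\gamma-1)(\rho^\eps)^\gamma$, which is bounded in $L^2$. Also $W(c^\eps)/\eps\to0$ in $L^1_{loc}(\om\setminus\Sigma)$. Passing to a further subsequence, we obtain (ii).

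By \eqref{unif} we may assume $\bu^\eps\rightharpoonup\bu$ in $H^1_0$, and then $\div\bu=0$. Let $\zeta\in C_0^\infty(E)$. By Proposition \ref{limit} and (i), $c^\eps>b/2$ on $\operatorname{supp}\zeta$ for small $\eps$. Let $b_\ell=b+O(\eps)$ be the zero of $F'-\ell$ near $b$. Then $(F'(c^\eps)-\ell)(c^\eps-b_\ell)\ge0$ on $\operatorname{supp}\zeta$. Testing $\eqref{sys}_4$ with $(c^\eps-b_\ell)\zeta^2$ gives
\[
\int\zeta^2|\na c^\eps|^2\le C\int_{\operatorname{supp}\zeta}\big(\rho^\eps|c^\eps-b_\ell|+|c^\eps-b_\ell|^2\big)\longrightarrow0 .
\]
The same argument applies in the other phase. So $\mathbb S_c\to0$ in $L^1_{loc}(\om\setminus\Sigma)$. Passing to the limit in $\eqref{sys}_2$ against solenoidal test fields supported away from $\Sigma$, we obtain the equation in (iii).

It remains to show that $\Sigma$ is impermeable. Let $\phi\in C_0^\infty(\om)$, and let $\Lambda_\ell$ be the primitive of $e^{\ell s-F(s)}F''(s)$ that vanishes at $0$. Testing the continuity equation with $F'(c^\eps)\phi$ gives
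\[
\int q\,\phi\,\bu^\eps\cdot\na\Lambda_\ell(c^\eps)=-\int\rho^\eps F'(c^\eps)\,\bu^\eps\cdot\na\phi\longrightarrow0 .
\]
The contribution of $q_1$ to the left side is $O(\eps)$. We integrate the contribution of $q_2$ by parts and use \eqref{q2}. The result is
\[
\big(\Lambda_0(b)-\Lambda_0(-b)\big)\int_E\div(\phi\bu)=0 .
\]
Since $F'(\pm b)=0$,
\[
\Lambda_0(b)-\Lambda_0(-b)=\int_{-b}^be^{-F}F''\,ds=\int_{-b}^be^{-F}(F')^2\,ds>0 .
\]
Hence $\int_E\div(\phi\bu)=0$ for all $\phi$, so the normal component of $\bu$ vanishes on $\Sigma$. This proves (iii) and completes the proof. \qed

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{geom}.}
We have $\int(c_{E_z}-\bar c)_\pm=(b-\bar c)\omega$. So \eqref{both} holds if $r_0$ is small, and in case (A) the choice of $r_0$ is independent of $L$.

In case (B), the map $z\mapsto c_{E_z}$ embeds the compact manifold $M$ in $L^1$. Its image is therefore a retract of a neighborhood. For small $r_0$ this defines $\beta$ with $\beta(c_{E_z})=z$.

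In case (A), average the points $z\in M$ against surface measure with the weight $(2r_0L^3-\|c-c_{E_z}\|_1)_+$. Let $\beta(c)$ be the point of $M$ nearest to this average. The weight is not identically zero, and its support has diameter $O(L)$. So $\beta$ is well defined and continuous, and $|\beta(c_{E_z})-z|\le CL$. This gives the required homotopy.

Below, \emph{rescaling} means a translation followed by the dilation by $1/L$ in case (A). In case (B) it means the identity.

\begin{claim}\label{comp}
Let $\eta_n\to0$, and in case \textup{(A)} let $L_n\to0$. Suppose that $|E_n|=\omega$, $c_{E_n}\in\overline\cU$, and that the measures $\nu_n\ge|D\one_{E_n}|$ satisfy $\nu_n(\overline\om)\le(A+\eta_n)L_n^2$.

Then, after rescaling and along a subsequence, both $E_n$ and $E_{\beta(c_{E_n})}$ converge in $L^1(\R^3)$ to a set $E_*$ with interface $\Sigma_*$. Moreover $\nu_n\rightharpoonup\cH^2|_{\Sigma_*}$, with convergence of the total masses. The set $E_*$ is a unit half-ball in a half-space in case \textup{(A)}, and one of the $E_z$ in case \textup{(B)}.
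\end{claim}

In case (B), this follows from $BV$ compactness, lower semicontinuity and (B1).

In case (A), rescale about a point $z_n$ for which $E_{z_n}$ is closest to $E_n$. The domains converge to a half-space. The sets converge locally to a set $E_*$ of volume $2\pi/3-s$, where $0\le s\le r_0/(2b)$. Cut the sets along large spheres; by the coarea formula this costs arbitrarily little perimeter. The relative isoperimetric inequality in $\om$ is scale invariant, so the part that escapes to infinity has perimeter at least $ks^{2/3}$. The isoperimetric inequality in the half-space then gives
\[
2\pi\ge2\pi\Big(1-\frac{3s}{2\pi}\Big)^{2/3}+ks^{2/3}.
\]
For small $r_0$ this forces $s=0$. Equality then holds in the isoperimetric inequality, so $E_*$ is a half-ball. The limit of the weights defining $\beta$ is symmetric about its center. Hence the rescaled points $\beta(c_{E_n})$ converge to this center.

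In both cases the limit of $\nu_n$ dominates $\cH^2|_{\Sigma_*}$, which already has mass $A$. This proves the claim.

The second assertion of (a) follows from the claim, for small $\eta_2$ and $L$. The first holds because $\Per(E_z)=A$ in case (B), and $\Per(E_z)/L^2\to2\pi$ uniformly in case (A).

For (b) we use the following consequence of the regularity theorems of Allard \cite{Al} and Gr\"uter and Jost \cite{GJ}. Let $V_n$ be integral varifolds in the closures of smoothly converging domains, with no mass on the boundaries. Suppose that their first variations along tangential fields are bounded by $C\int|\psi|\,d\|V_n\|$. Suppose also that $\|V_n\|\rightharpoonup\cH^2|_{\Sigma_*}$ with convergence of the total masses, where $\Sigma_*$ is a smooth compact surface meeting the boundary orthogonally. Then for large $n$ the $V_n$ are surfaces of multiplicity one, and they converge to $\Sigma_*$ in $C^{1,\alpha}$.

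Let $(E_n,V_n)$ be critical pairs such that $\nu_n=\|V_n\|$ satisfies the hypotheses of Claim \ref{comp}, and rescale them. Testing \eqref{crit} with a fixed field shows that the constants $\kappa_n$ are bounded. So \eqref{mono} holds uniformly. It implies that the density of $V_n$ at boundary points is at most $\frac12+o(1)$. Since $V_n$ is integral, it has no mass on the boundary for large $n$, and the regularity statement applies.

We have $|D\one_{E_n}|\le\|V_n\|$ and $E_n\to E_*$. Hence the surface $V_n$ is exactly the interface of $E_n$. By \eqref{crit} and Schauder estimates, $E_n$ is an equilibrium set and the convergence is smooth.

Consequently, if $\eta_2$ and $L$ are small, every pair in (b) is an equilibrium set of multiplicity one. Its rescaled interface lies in a prescribed $C^3$ neighborhood of that of $E_{\beta(c_E)}$.

In case (B), condition (B2) now gives $\Per(E)=A<A_1$. In case (A), suppose that $\Per(E)\ge A_1$ along a sequence $L\to0$, with $\eta_1,\eta_2$ fixed. The rescaled interfaces subconverge in $C^2$ to an embedded disc of constant mean curvature in a half-space. This disc is orthogonal to the boundary and encloses the volume $2\pi/3$. By reflection and Alexandrov's theorem it is a unit hemisphere. Its area is $2\pi<A+\eta_1$, a contradiction. \qed

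\bigskip
\noindent{\bf Proof of Lemma \ref{top}.}
{\it Step 1.} In both cases $E_z=\{\Phi(z,\cdot)>0\}$ for a smooth function $\Phi$, which we normalize so that $|\na_x\Phi|=1$ on its zero set. Let $\varphi'=\sqrt{2W(\varphi)}$ and $\varphi(0)=0$. Define
\[
i(z)=\varphi\big((\Phi(z,\cdot)+s_z)/\eps\big),
\]
where $s_z$ is the unique constant for which $i(z)$ has mean $\bar c$. The function $\varphi$ tends to $\pm b$ exponentially, and the interfaces are transversal to $\partial\om$. So $i(z)\to c_{E_z}$ in $L^1$ and, by the coarea formula, $\cE(i(z))\to\sigma\Per(E_z)$. Both limits are uniform in $z$. By Lemmas \ref{geom} and \ref{pen}, for small $\eps$ the map $i$ takes values in $N$, and $\beta\circ i\simeq\mathrm{id}_M$.

{\it Step 2.} Choose fields $X_z\in C_0^\infty(\om;\R^3)$, depending continuously on $z$, with
\[
\int_{E_z}\div X_z\ge L^3,\qquad|X_z|\le CL,\qquad|\na X_z|\le C .
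\]
They are obtained from a partition of unity on $M$ in case (B), and by rescaling a fixed field in case (A). Let $\Theta^z_\tau$ be their flows. If $|\tau|$ and $L^{-3}\|c-c_{E_z}\|_1$ are below a fixed constant, then
\[
\frac d{d\tau}\int c\circ\Theta_\tau^z=-\int(c\circ\Theta^z_\tau)\div X_z\le-bL^3 .
\]
So, when $L^{-3}\|c-c_{E_z}\|_1$ is small, there is a unique small $\tau$ for which $c\circ\Theta_\tau^z$ has mean $\bar c$. It depends continuously on $(c,z)$ and satisfies $|\tau|\le CL^{-3}\|c-c_{E_z}\|_1$. We call this operation the \emph{correction}. It changes $\cE(c)$ and $\int(c-\bar c)^2$ by factors $1+O(|\tau|)$.

Let $g(x)=x_3+L\sin(x_1/L)$. Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. For $c\in N_1$, put $z=\beta(c)$ and
\[
c_s=\zeta_sc+(1-\zeta_s)\,i(z),\qquad\zeta_s=\zeta\big((g-s)/\eps\big).
\]
The homotopy has two stages. First we move $c$ along the flow $\Theta^z_\tau$ to its correction. Then we follow the corrections of $c_s$, as $s$ decreases from $\max g+1$ to $\min g-1$. The endpoint is $i(\beta(c))$.

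{\it Step 3.} We must show that this homotopy is defined and stays in $N$, provided that $\eta_1$, then $L$ in case (A), and then $\eps$ are small. Suppose not. Then there are counterexamples $c_n$ with $\eta_{1,n}\to0$, with $L_n\to0$ in case (A), and with $\eps_n$ as small as we please for each $n$.

By \eqref{MM} and Claim \ref{comp}, we may choose them so that the following holds after rescaling. First, $\|c_n-i(z_n)\|_{L^1}\to0$, where $z_n=\beta(c_n)$. Second, the energy measures of $c_n$ and of $i(z_n)$ both converge to $\sigma\cH^2|_{\Sigma_*}$, with convergence of the total masses. In particular all corrections are defined, their parameters $\tau$ tend to zero, and the homotopy stays in $\cU$.

We also have $J(c_n)-\cE(c_n)=o(L_n^2)$. During the first stage $|\int(c-\bar c)|$ decreases. So Lemma \ref{pen} gives $J\le(\sigma A+o(1))L_n^2$ throughout that stage.

For the second stage we work in rescaled variables. Let $e,e'$ be the energy densities of $c_n$ and $i(z_n)$. Let $\Psi'=\sqrt{2W}$ and $\phi=|\Psi(c_n)-\Psi(i(z_n))|$. Then
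\[
|c_n-i(z_n)|^2\le C\phi,\qquad|\na\phi|\le e+e',\qquad\|\phi\|_{L^1}\to0 .
\]
Since $\sqrt W$ is Lipschitz, the energy density of $c_s$ in the layer $\{|g-s|<\eps\}$ is at most $C(e+e'+\phi/\eps)$.

Fix $r\in(0,1)$. Multiply $\phi$ by a cutoff in $g$ of width $r$, and extend the product to $W^{1,1}(\R^3)$. The extension operators of the rescaled domains are uniformly bounded. Integrating in the $x_3$ direction gives
\[
\frac1\eps\int_{\{|g-s|<\eps\}}\phi\le C\int_{\{|g-s|<r\}}\Big(e+e'+\frac\phi r\Big).
\]
Therefore
\[
\cE(c_s)\le\int_{\{g\le s\}}e+\int_{\{g\ge s\}}e'+C\int_{\{|g-s|<r\}}\Big(e+e'+\frac\phi r\Big).
\]

The level sets of the rescaled function $g$ are translates of the surface $\{x_3+\sin x_1=0\}$. The mean curvature of this surface takes any given value only on a null set. Two smooth surfaces have equal mean curvatures, up to sign, almost everywhere on their intersection. So each level set meets $\Sigma_*$ in a null set.

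Letting $n\to\infty$ and then $r\to0$, we obtain $\limsup_n\sup_s\cE(c_s)\le\sigma A$. The corrections satisfy the same bound and have mean $\bar c$. By Lemma \ref{pen}, in the original variables, $J\le(\sigma A+o(1))L_n^2<\sigma A_2$ throughout the second stage as well. This is a contradiction. \qed

\bigskip
\noindent{\bf Proof of Lemma \ref{flat}.}
Write $y=(y',y_3)$. Testing $\div(S\nu)=0$ with $y_3\zeta(y)\mathbf e_3$ gives $S_{33}=0$. Now $(\T_n)_{33}=\eps_n|\na'v_n|^2-\xi_n$ and $(\xi_n)_+\to0$. Hence
\begin{equation}\label{tilt}
\eps_n|\na'v_n|^2+|\xi_n|\longrightarrow0\quad\text{in }L^1_{loc}.
\end{equation}
So $\T_n-e_n\operatorname{diag}(1,1,0)\to0$ in $L^1_{loc}$, which identifies $S$.

Let $\zeta(y_3)$ be a cutoff that equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. For $|y'|<1$, put $\theta_n(y')=\int\zeta e_n\,dy_3$. By (S2) and \eqref{tilt},
\[
\na'\theta_n=\div'R_n'+Y_n',\qquad R_n',Y_n'\to0\ \text{ in }L^1 .
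\]
For $\phi\in C_0^\infty(\{|y'|<1\})$ we thus have
\[
\phi\,\theta_n=(\Delta')^{-1}\div'\div'(\phi R_n')+(\Delta')^{-1}\div'(\text{a sequence bounded in }L^1).
\]
The first term tends to zero in distributions. By the weak $(1,1)$ estimate for singular integrals, it also tends to zero in measure. The second term is relatively compact in $L^1_{loc}$. Since $\theta_n\rightharpoonup\theta$, we conclude that $\theta_n\to\theta$ in measure on $\{|y'|<1/2\}$.

Fix $\tau\le b/2$. By Chebyshev's inequality, \eqref{tilt} and (S3), we can choose points $y_n'$ such that $\theta_n(y_n')\to\theta$ and, on the segment $\{y_n'\}\times[-2,2]$:
\begin{itemize}
\item the integral of $\eps_n|\na'v_n|^2+|\xi_n|$ tends to zero;
\item the integral of $e_n$ over $\{1/2\le|y_3|\le2\}$ tends to zero;
\item the integral of $e_n$ over $\{|v_n|>b-\tau\}$ is at most $C\tau$.
\end{itemize}
By the $C^{1,\alpha}$ bound in (S1), the first property implies that $\eps_n^2(\partial_3v_n)^2-2W(v_n)\to0$ uniformly for $|y_3|\le1$. The second implies that $W(v_n)\to0$ at $y_3=\pm1$.

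Hence, for large $n$, $\partial_3v_n$ does not vanish on the part of $\{y'_n\}\times[-1,1]$ where $|v_n|\le b-\tau$. This part therefore consists of a number $N_n$ of intervals. On each of them $v_n$ runs monotonically between $-(b-\tau)$ and $b-\tau$. Each carries the energy $\sigma_\tau+o(1)$, where $\sigma_\tau=\int_{-b+\tau}^{b-\tau}\sqrt{2W}$.

It follows that $|\theta-N_n\sigma_\tau|\le C\tau+o(1)$. Letting $n\to\infty$ and then $\tau\to0$, we find that $\theta/\sigma$ is an integer. If $v_n$ is even, then $\partial_3v_n=0$ at $y_3=0$. So the intervals come in symmetric pairs, and $N_n$ is even. \qed

\end{document}
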